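\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[a4paper, total={6.7in, 9in}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{open}[theorem]{Open Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}

\title{Convex polygons with a prescribed number\\ of interior points modulo $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

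\begin{abstract}
In 1991 Bialostocki, Dierker and Voxman conjectured that every large enough planar point set in general position spans a convex $k$-gon whose number of interior points is divisible by $q$. Earlier results require $k$ to grow linearly with $q$. We prove the conjecture for all $k\ge C\log q$, where $C$ is an absolute constant.

In the same range we show that every residue modulo $q$ occurs, unless the set spans a large empty convex polygon.

For each $q$ this leaves $O(\log q)$ values of $k$, for which the conjecture is not decided here.
\end{abstract}

\section{Introduction}
This note is about how much control one has on the number of points enclosed by a convex polygon spanned by a large planar set. Let $P$ be a finite subset of the plane in \emph{general position}, that is with no three points on a line. Given a convex polygon $Q$ with vertices in $P$, we write $\iota(Q)$ for the number of points of $P$ in the interior of $Q$. If no condition is put on $\iota(Q)$, polygons with many vertices are provided by a classical result.

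\begin{theorem}[Erd\H os--Szekeres, \cite{ES}]\label{thm:ES}
For every $k\ge3$, every sufficiently large set in general position contains the vertices of a convex $k$-gon.
\end{theorem}

A convex $k$-gon with $\iota(Q)=0$ is called a \emph{$k$-hole}. Large sets always have $5$-holes \cite{harborth} and $6$-holes \cite{gerken,nicolas,HS}, and the number of holes they must have is an active topic (see e.g.\ \cite{AS}). On the other hand Horton \cite{horton} built arbitrarily large sets with no $7$-hole. Bialostocki, Dierker and Voxman proposed that this obstruction disappears if the interior points are counted modulo a fixed integer.

\begin{conjecture}[\cite{BDV}]\label{conj}
Let $k\ge3$ and $q\ge2$. Every sufficiently large set in general position spans a convex $k$-gon $Q$ with $\iota(Q)\equiv0\pmod q$.
\end{conjecture}

The cases $k\le6$ follow from the existence of holes. In \cite{BDV} the conjecture was proved for $k\ge q+2$, and in this range the required number of points was later studied in \cite{caro,koshelev}. K\'arolyi, Pach and T\'oth \cite{KPT} extended the range to $k\ge 5q/6+O(1)$. We refer to \cite{BMP,MS} for surveys. As far as we know, for $k\ge7$ all the earlier results need $k$ to be at least a constant multiple of $q$. Our main result replaces the linear condition with a logarithmic one.

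\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that Conjecture \ref{conj} holds whenever $k\ge C\log q$.
\end{theorem}

Thus, for a given $k$, the admissible moduli go up to $e^{k/C}$, instead of roughly $6k/5$. We obtain Theorem \ref{thm:main} as the case $\ell=k$ of a statement about all residues.

\begin{theorem}\label{thm:residues}
There is an absolute constant $C$ with the following property. Let $q\ge2$, $k\ge C\log q$ and $\ell\ge3$. For every sufficiently large set $P$ in general position at least one of the following holds:
\begin{enumerate}[label=\roman*)]
\item $P$ has an $\ell$-hole,
\item for every integer $z$, the set $P$ spans a convex $k$-gon $Q$ with $\iota(Q)\equiv z\pmod q$.
\end{enumerate}
\end{theorem}

The first alternative cannot be dropped, as sets in convex position show.

\begin{remark}[What is not proved]\label{rmk:short}
Theorem \ref{thm:main} falls short of the whole of Conjecture \ref{conj}, since it says nothing when $7\le k<C\log q$. Moreover the constant $C$ given by our argument is large, so the gain over \cite{KPT} is seen only for large $q$.
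\end{remark}

The method is adapted from the work of Violo \cite{violo} on fat triangles inscribed in planar open sets. There the base of the triangle is a \emph{supporting chord}, that is a chord of a graph which leaves the intermediate part of the graph on one side, and the main tool is that such chords can be found at every scale \cite[Lemma 5.1]{violo}. In our setting a supporting chord passing by $m$ points is the base of a triangle with exactly $m$ interior points. If chords of all scales could be switched on and off independently in a single polygon, a binary expansion with $O(\log q)$ digits would produce every residue. Convexity allows us to use only some of the chords in this way, and these may miss many scales. We deal with this by iterating an alternative, in the spirit of \cite[Proposition 4.2]{violo}: either a scale is available, or its absence makes the set regular enough to pass to a better window. No result of \cite{violo} is used directly.

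We also borrow from \cite{BDV} the use of Ramsey's theorem on the triangles of a large convex polygon, and from \cite{KPT} the device of adding vertices through empty ears.

Since the moduli can be exponentially large, many of them can be treated with one polygon.

\begin{cor}
There is an absolute constant $c>0$ such that, for every $k\ge3$, every sufficiently large set in general position spans a convex $k$-gon $Q$ for which $\iota(Q)$ is divisible by all the positive integers up to $ck$.
\end{cor}

Indeed the least common multiple of $1,\dots,m$ is at most $3^m$ (see \cite{hanson}), so we can take $c=(C\log3)^{-1}$.

To describe what is left, let $\kappa(q)$ be the least integer $k_0\ge3$ such that Conjecture \ref{conj} holds for the modulus $q$ and all $k\ge k_0$. The conjecture states that $\kappa(q)=3$, while Theorem \ref{thm:main} gives $\kappa(q)=O(\log q)$. Our proof spends a bounded number of vertices on each dyadic scale between $1$ and $q$, so a further idea seems necessary for the first of the following questions.

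\begin{open}
Is $\kappa(q)$ bounded? Is it at least true that $\kappa(q)=o(\log q)$?
\end{open}
\begin{open}
How large must $P$ be in Theorem \ref{thm:main}? Our argument relies on Ramsey's theorem and gives very poor bounds.
\end{open}

Section \ref{sec:pre} contains the notation and some elementary facts. In Section \ref{sec:unit} we build large polygons whose number of interior points can be changed by exactly one. Theorem \ref{thm:residues} is proved in Section \ref{sec:main}, assuming a technical lemma about finite sequences of points, to which Section \ref{sec:lemma} is devoted.

\section{Preliminaries and notations}\label{sec:pre}
From now on $P$ is a finite set in general position and \emph{polygon} means closed convex polygon with vertices in $P$. Note that no point of $P$ lies in the relative interior of a side or of a diagonal. A polygon $Q$ is \emph{empty} if $\iota(Q)=0$.

A sequence of points $(v_1,\dots,v_m)$ is \emph{convex} if $(v_a,v_b,v_c)$ is oriented clockwise whenever $a<b<c$. Equivalently, it lists the vertices of a convex polygon in clockwise order. Subsequences of convex sequences are convex. Since the determinant giving the orientation of a triple is affine in each of the three points, we also have:
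\begin{equation}\label{eq:groups}
\parbox{13.5cm}{if a convex sequence is divided into groups of consecutive terms and one point is picked in the convex hull of each group, then the picked points form a convex sequence.}
\end{equation}

\begin{definition}[Ears]
Let $e$ be a side of a polygon $R$. An \emph{ear on $e$ in $R$} is a polygon contained in $R$ and having $e$ as a side. We also allow the \emph{trivial ear} $e$, which has two vertices and no interior points.
\end{definition}

\begin{lemma}[Gluing ears]\label{lem:glue}
Let $\Pi$ be a polygon and let $Q$ be a polygon spanned by some of the vertices of $\Pi$. For every side $e$ of $Q$ which is a diagonal of $\Pi$, choose an ear on $e$ in the part of $\Pi$ that $e$ separates from $Q$. Then the union of $Q$ and of the ears is a polygon. Its vertices are those of $Q$ and those of the ears, and its number of interior points is the sum of those of $Q$ and of the ears.
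\end{lemma}
\begin{proof}
The parts of $\Pi$ cut off by the sides of $Q$ have disjoint interiors, so the union is bounded by a simple closed polygonal curve. Its angle at a vertex of $Q$ does not exceed the angle of $\Pi$ at that vertex, and every other angle is an angle of an ear. Hence all the angles are less than $\pi$. The count is additive because there are no points of $P$ in the relative interiors of the sides of $Q$.
\end{proof}

To describe the ears inside a triangle we send two of its vertices to infinity. This leads to the following notion.

\begin{definition}[Profiles, spans and chains]\label{def:profile}
A \emph{profile of length $n$} is a sequence of points $p_i=(x_i,y_i)$, $0\le i\le n$, in general position, such that $x_0<\dots<x_n$, the numbers $y_i$ are distinct and $y_0$ is the smallest of them.

The \emph{span} $s(i)$ of an index $i$ is the largest $m\in\{0,\dots,n-i\}$ such that $y_{i+1},\dots,y_{i+m}$ are all larger than $y_i$. In particular $s(0)=n$ and $s(n)=0$.

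A \emph{chain with $h\ge0$ edges} is a sequence $\gamma$ of indices $0=j_0<\dots<j_h$ such that the slopes of the segments $p_{j_{r-1}}p_{j_r}$ increase with $r$. Its \emph{weight} $w(\gamma)$ is the number of points $p_i$, $j_0<i<j_h$, lying strictly above the polygonal line $p_{j_0}\cdots p_{j_h}$.
\end{definition}

Let $(U,V,W)$ be an ordered triple of points of $P$ whose triangle has $n\ge1$ interior points. Using barycentric coordinates $(\mu_U,\mu_V,\mu_W)$, consider the projective map
\[
(\mu_U,\mu_V,\mu_W)\mapsto\Big(\frac{\mu_W}{\mu_V},\frac{\mu_U}{\mu_V}\Big).
\]
It sends the triangle, deprived of the side $UW$, onto the closed positive quadrant, and it preserves convexity. The vertex $V$ goes to the origin, segments ending at $U$ become upward vertical rays and segments ending at $W$ become rightward horizontal rays. Therefore the images of $V$ and of the $n$ interior points, listed from left to right, form a profile of length $n$. We call it the \emph{profile of $(U,V,W)$}, and we identify each $p_i$ with the corresponding point of $P$.

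\begin{lemma}[From profiles to ears]\label{lem:dictionary}
For the profile of $(U,V,W)$ the following hold.
\begin{enumerate}[label=\roman*)]
\item For every chain $\gamma$ with $h$ edges there is an ear on $UV$ in $UVW$ with $h+2$ vertices and $w(\gamma)$ interior points.
\item For every index $i$ there are two ears $R^0,R^1$ on $UW$ in $UVW$ such that $R^0$ has at most three vertices, $R^1$ has one vertex more than $R^0$, and $\iota(R^1)-\iota(R^0)=s(i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i)$ take the ear of vertices $U,p_{j_0},\dots,p_{j_h}$, which corresponds to the convex region above the chain.

For $ii)$ suppose first that $i+s(i)=n$. The triangle $Up_iW$ corresponds to the quadrant above and to the right of $p_i$, so it has $s(i)$ interior points. We take it as $R^1$ and let $R^0$ be trivial. Otherwise set $j\coloneqq i+s(i)+1$, so that $y_j<y_i$. Then $R^1\coloneqq Up_ip_jW$ is a convex quadrilateral, which is the union of $R^0\coloneqq Up_jW$ and of the triangle $Up_ip_j$. The $s(i)$ points with indices between $i$ and $j$ are higher than both $p_i$ and $p_j$, so they are exactly the interior points of $Up_ip_j$.
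\end{proof}

Besides Theorem \ref{thm:ES} and Ramsey's theorem, we will need only one external result.

\begin{theorem}[Valtr, \cite{valtr}]\label{thm:valtr}
For all integers $M\ge1$ and $\ell\ge3$ there is $n_0$ with the following property. If a set in general position has at least $n_0$ points and none of the triangles it spans has more than $M$ interior points, then it has an $\ell$-hole.
\end{theorem}

\section{A polygon adjustable by one point}\label{sec:unit}
The multiscale argument of Section \ref{sec:lemma} will reach the desired residue only up to an error of one. Here we prepare a corner of the polygon at which this error can be removed.

\begin{definition}[Adjustable sequences]
A convex sequence $(v_1,\dots,v_m)$ in $P$ is \emph{adjustable} if for every $j$ there are $b,c\in P$ such that $(v_j,b,c,v_{j+1},\dots,v_m)$ is convex and $\iota(v_jbc)=1$.
\end{definition}

Subsequences of adjustable sequences are adjustable. The construction rests on the following step.

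\begin{lemma}\label{lem:unit}
Suppose that $P$ has no $\ell$-hole and let $(z_1,\dots,z_\ell,Z)$ be a convex sequence in $P$, where $Z$ has $\ell N$ terms, $N\ge1$. Then there are $a,b,c\in P\cap\conv(z_1,\dots,z_\ell)$ and a subsequence $Z'$ of $Z$ with $N$ terms such that $(a,b,c,Z')$ is convex and $\iota(abc)=1$.
\end{lemma}
\begin{proof}
Call a triple $(a,b,c)$ in $P\cap\conv(z_1,\dots,z_\ell)$ \emph{admissible} if $(a,b,c,Z)$ is convex. Since $z_1\cdots z_\ell$ is not a hole, one of the triangles spanned by its vertices is not empty. Hence we can choose an admissible triple $(a,b,c)$ for which $m\coloneqq\iota(abc)$ is positive and as small as possible. Let $Y$ be the set of the $m$ interior points.

Consider an ear on $ac$ in $abc$ with vertices in $Y\cup\{a,c\}$. By Lemma \ref{lem:glue} any three of its vertices, taken in order from $a$ to $c$, form an admissible triple. Their triangle has fewer than $m$ interior points, so it is empty. It follows that every such ear is empty. Applying this to the convex hull of $Y\cup\{a,c\}$ we see that $Y\cup\{a,c\}$ is the vertex set of a hole. In particular $m+2<\ell$. We label these points so that
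\[
(f_0,f_1,\dots,f_{m+1},Z)\text{ is convex},\qquad f_0=a,\quad f_{m+1}=c.
\]

The polygonal line $f_0\cdots f_{m+1}$ is convex, lies in $abc$ and bulges towards $b$. Hence the rays from $b$ through $f_0,\dots,f_{m+1}$ occur in this order, and for $1\le i\le m$ the triangle $f_{i-1}bf_{i+1}$ has $f_i$ as its only interior point. The terms of $Z$ lie in the angle $abc$, which is covered by the $m<\ell$ angles $f_{i-1}bf_{i+1}$. So one of these angles contains a subsequence $Z'$ with $N$ terms.

It remains to check that $(f_{i-1},b,f_{i+1},Z')$ is convex. The triples not containing $b$ are clockwise by the labelling, and those formed by $b$ and two terms of $Z'$ are clockwise by admissibility. The triple $(f_{i-1},b,f_{i+1})$ is oriented as $(a,b,c)$. Finally, for $z$ in $Z'$, the triples $(f_{i-1},b,z)$ and $(b,f_{i+1},z)$ are clockwise because $z$ lies in the angle $f_{i-1}bf_{i+1}$.
\end{proof}

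\begin{prop}\label{prop:adjustable}
Let $\ell,m\ge3$. Every sufficiently large set in general position with no $\ell$-hole contains an adjustable sequence with $m$ terms.
\end{prop}
\begin{proof}
Set $N_0\coloneqq1$ and $N_{j+1}\coloneqq\ell+\ell N_j$. By Theorem \ref{thm:ES} there is a convex sequence with $N_m$ terms. We apply Lemma \ref{lem:unit} $m$ times, each time to the subsequence $Z'$ given by the previous application. Let $Z_j$ be the group of the first $\ell$ terms at the $j$-th step and let $a_j,b_j,c_j\in\conv(Z_j)$ be the points obtained at that step. Then $\iota(a_jb_jc_j)=1$ and $(a_j,b_j,c_j,Z_{j+1},\dots,Z_m)$ is convex. By \eqref{eq:groups} also $(a_j,b_j,c_j,a_{j+1},\dots,a_m)$ is convex, so $(a_1,\dots,a_m)$ is adjustable.
\end{proof}

\section{Existence of polygons with a prescribed residue}\label{sec:main}
In this section we prove Theorem \ref{thm:residues}. The plan is to find a long convex sequence all of whose triangles have the same spans modulo $q$. A triangle spanned by three consecutive terms then works as a switch: by Lemma \ref{lem:dictionary}$\,ii)$ it allows us to add, or not, a chosen span to the number of interior points. There is room for many such switches along the polygon. There is also a single place, the side joining the two ends of the sequence, where we can attach a chain as in Lemma \ref{lem:dictionary}$\,i)$. The heart of the matter is that one chain can make up for all the scales missed by the spans.

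We first state the two ingredients.

\begin{lemma}[Spans and one chain give all residues]\label{lem:tech}
There is an absolute constant $C_0>0$ with the following property. Let $q\ge2$ and $L\coloneqq\lceil C_0\log q\rceil$. For every profile of length $n\ge10^4q$ there are indices $i_1,\dots,i_L$, not necessarily distinct, such that every integer is congruent modulo $q$ to a number of the form
\begin{equation}\label{eq:repr}
w(\gamma)+\eta+\sum_{r=1}^L\eps_r\,s(i_r),
\end{equation}
where $\gamma$ is a chain with at most $L$ edges and $\eta,\eps_1,\dots,\eps_L\in\{0,1\}$.
\end{lemma}

\begin{prop}[Hole or homogeneous polygon]\label{prop:homogeneous}
Let $q\ge2$ and $\ell,m\ge3$. For every sufficiently large set $P$ in general position at least one of the following holds:
\begin{enumerate}[label=\roman*)]
\item $P$ has an $\ell$-hole,
\item there are an adjustable sequence $(v_1,\dots,v_m)$ and a set $S\subset\zz/q\zz$ such that, for all $a<b<c$, we have $\iota(v_av_bv_c)\ge10^4q$ and $S$ is the set of residues of the spans in the profile of $(v_a,v_b,v_c)$.
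\end{enumerate}
\end{prop}

Note that the indices in Lemma \ref{lem:tech} do not depend on the integer to be represented. This lets us fix the frame of the polygon before looking at the residue.

\begin{proof}[Proof of Theorem \ref{thm:residues}]
Let $L$ be as in Lemma \ref{lem:tech} and choose $C$ so that $C\log q\ge8L+5$ for all $q\ge2$. Suppose that $P$ is large and has no $\ell$-hole, and let $(v_1,\dots,v_m)$ be given by Proposition \ref{prop:homogeneous} with $m\coloneqq2k$. Choose $b,c\in P$ such that $\iota(v_1bc)=1$ and
\[
\Pi\coloneqq v_1\,b\,c\,v_2\,v_3\cdots v_m
\]
is a polygon. Apply Lemma \ref{lem:tech} to the profile of $(v_1,v_{m-1},v_m)$, obtaining the indices $i_1,\dots,i_L$. Below, $s(i_r)$ always refers to this profile.

For $1\le r\le3L$ consider the profile of $(v_{2r},v_{2r+1},v_{2r+2})$. If $r\le L$ it has an index whose span is congruent to $s(i_r)$, and in any case it has an index of span zero. Hence Lemma \ref{lem:dictionary}$\,ii)$ provides ears $R_r^0,R_r^1$ on $v_{2r}v_{2r+2}$ in $v_{2r}v_{2r+1}v_{2r+2}$ such that $R_r^1$ has one vertex more than $R_r^0$ and
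\[
\iota(R^1_r)-\iota(R_r^0)\equiv
\begin{cases}
s(i_r)&\text{if }r\le L,\\
0&\text{if }L<r\le3L
\end{cases}
\pmod q.
\]
Let $e\le3L$ be the number of non-trivial ears among the $R_r^0$, each of which is a triangle, and set $f\coloneqq k-5L-5-e\ge0$. Let $Q_0$ be the polygon of vertices
\[
v_1,\ c,\qquad v_2,v_4,\dots,v_{6L+2},\qquad v_{6L+3},v_{6L+4},\dots,v_{6L+2+f},\qquad v_{m-1}.
\]
The third group has $f$ terms, and $6L+2+f\le m-2$. Thus $Q_0$ has $3L+4+f$ vertices. Set
\[
z_0\coloneqq\iota(Q_0)+\sum_{r=1}^{3L}\iota(R_r^0).
\]

Now let $z$ be any integer. Write $z-z_0$ modulo $q$ in the form \eqref{eq:repr}, and let $h\le L$ be the number of edges of $\gamma$. Since $h+\eps_1+\dots+\eps_L\le2L$, we can choose $\eps_{L+1},\dots,\eps_{3L}\in\{0,1\}$ so that
\[
h+\eps_1+\dots+\eps_{3L}=2L.
\]
We attach to $Q_0$ the following ears.
\begin{itemize}
\item On $v_1c$, the triangle $v_1bc$ if $\eta=1$, and the triangle $v_1pc$ if $\eta=0$, where $p$ is the interior point of $v_1bc$. This ear has $\eta$ interior points.
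\item On $v_{2r}v_{2r+2}$, the ear $R_r^{\eps_r}$, for $1\le r\le3L$.
\item On $v_{m-1}v_1$, the ear in $v_1v_{m-1}v_m$ associated with $\gamma$ by Lemma \ref{lem:dictionary}$\,i)$.
\end{itemize}
All the other ears are trivial. By Lemma \ref{lem:glue} the result is a polygon $Q$ with
\[
(3L+4+f)+1+e+2L=k
\]
vertices, and
\[
\iota(Q)\equiv z_0+w(\gamma)+\eta+\sum_{r=1}^L\eps_r\,s(i_r)\equiv z\pmod q.\qedhere
\]
\end{proof}

We now prove the proposition, leaving Lemma \ref{lem:tech} to the next section.

\begin{proof}[Proof of Proposition \ref{prop:homogeneous}]
Assume that $P$ has no $\ell$-hole. Set $M\coloneqq10^4q$ and let $m'\ge m$ be at least the number $n_0$ given by Theorem \ref{thm:valtr} for $7M$ and $\ell$. By Proposition \ref{prop:adjustable} we can take an adjustable sequence as long as we wish. We colour its triples, taken in increasing order, as follows. A triple is \emph{poor} if its triangle has fewer than $M$ interior points, and otherwise its colour is the set of residues of the spans in its profile. There are at most $2^q+1$ colours, so by Ramsey's theorem there is a subsequence $(v_1,\dots,v_{m'})$ whose triples all have the same colour. It is enough to exclude that they are poor.

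Suppose that they are, and let $P'\coloneqq P\cap\conv(v_1,\dots,v_{m'})$. Every point of $P'$ lies in a triangle spanned by the $v_j$. Hence every triangle spanned by $P'$ is contained in a polygon spanned by at most nine of the $v_j$, which is a union of at most seven poor triangles. So no triangle spanned by $P'$ has more than $7M$ interior points. By Theorem \ref{thm:valtr} the set $P'$ has an $\ell$-hole. This is also a hole of $P$, a contradiction.
\end{proof}

\section{Proof of the technical Lemma \ref{lem:tech}}\label{sec:lemma}
The set $P$ plays no role in this section. We set $\Lambda\coloneqq10^4$ and fix $q\ge2$ and a profile of length $n\ge\Lambda q$. Intervals are intervals of integers, and the constants implicit in $O(\cdot)$ are absolute.

The idea is the following. The lower convex hull of $p_0,\dots,p_j$ is a chain made of supporting chords, and its weight is $j$ minus the number of its edges. It may have too many edges, so we have to skip vertices, and this changes the weight in a way that we cannot predict. At the scales where spans are available such errors can be corrected. At a scale where they are missing we will find an interval of values of $j$ on which the hull hardly changes, so that moving $j$ supplies that scale.

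\subsection*{Blocks and hulls}
The \emph{block} of an index $i$ is $B(i)\coloneqq[i,i+s(i)]$. From the definition of span,
\begin{equation}\label{eq:nested}
j\in B(i)\quad\Longrightarrow\quad B(j)\subset B(i)\ \text{ and }\ s(i)-s(j)\ge j-i.
\end{equation}
In particular any two blocks are nested or disjoint. This is a version of the Cartesian tree of $y_0,\dots,y_n$ (see \cite{vuillemin}).

Let $H(j)$ be the set of indices of the vertices on the lower boundary of $\conv(p_0,\dots,p_j)$, including $0$ and $j$. As in the algorithms of Graham and Andrew \cite{graham,andrew},
\begin{equation}\label{eq:scan}
\parbox{13.5cm}{$H(j+1)$ is obtained from $H(j)$ by deleting some of its largest elements, possibly none, and inserting $j+1$.}
\end{equation}
Hence a deleted index never comes back. Moreover, if $a\in H(j)$, then $a\in H(j')$ for all $j'\in[a,j]$ and $H(j)\cap[0,a]=H(a)$. Since $p_0$ is the lowest point, the lower boundary is the graph of an increasing function. Therefore
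\begin{equation}\label{eq:hullblock}
i\in H(j)\quad\Longrightarrow\quad j\in B(i).
\end{equation}
Consequently the spans strictly decrease along $H(j)$, and only the last element $j$ can have span zero.

For $a\in H(j)$, a \emph{path from $a$ to $j$} is an increasing sequence $\gamma$ of elements of $H(j)$ which begins with $a$ and ends with $j$. Its edges and its weight are defined as for chains, and its \emph{loss} is
\[
\delta(\gamma)\coloneqq j-a-w(\gamma).
\]
An edge from $i$ to $i'$ contributes to the loss at least $1$ and at most $i'-i$. It contributes exactly $1$ if $i,i'$ are consecutive in $H(j)$. A path ending at $a$ followed by a path starting at $a$ is again a path, and their weights add up. A path starting at $0$ is a chain.

\subsection*{Gaps and corrections}
Define
\[
D\coloneqq\{\,|s(i)-s(j)-s(l)|\ :\ 0\le i,j,l\le n\}\cup\{q\}.
\]
Since $s(n)=0$, the set $D$ contains $0$, all the spans and the absolute values of their differences. A \emph{gap} is a pair $(t,N)$ of consecutive elements of $D$ with $\Lambda t<N\le q$. We list the gaps in increasing order as $(t_1,N_1),\dots,(t_g,N_g)$ and we set $t_{g+1}\coloneqq q$. Then $t_1=0$, the number $N_1$ is the least positive element of $D$, and $N_r\le t_{r+1}$ for every $r$. In particular $N_{r+1}>\Lambda N_r$, so $g=O(\log q)$.

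For $1\le r\le g$, two spans differ either by at most $t_r$ or by at least $N_r>2t_r$. Hence the relation $|s(i)-s(j)|\le t_r$ is an equivalence relation on the indices. We call its classes the \emph{$r$-classes}. Since the spans decrease along $H(j)$, each $r$-class meets $H(j)$ in a set of consecutive elements of $H(j)$.

Between two gaps every scale is present in $D$. This gives the corrections.

\begin{lemma}[Corrections]\label{lem:corrections}
There are sets $E_1,\dots,E_g\subset\zz$ and a list of $O(\log q)$ indices such that:
\begin{enumerate}[label=\roman*)]
\item every sum $e_1+\dots+e_g$ with $e_r\in E_r$ is congruent modulo $q$ to a combination of the spans of the listed indices with coefficients in $\{-1,0,1\}$,
\item for $r<g$ the set $E_r$ meets every interval of $N_r$ integers contained in $[-3\Lambda t_{r+1},3\Lambda t_{r+1}]$, while $E_g$ meets every interval of $N_g$ integers.
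\end{enumerate}
\end{lemma}
\begin{proof}
Fix $r$ and write $N\coloneqq N_r$, $t\coloneqq t_{r+1}$. We build a list of elements of $D\cap[N,t]$, starting with $N$. As long as the sum $\sigma$ of the list is less than $3\Lambda t$, we append the largest element $d$ of $D$ with $d\le\min(\sigma,t)$.

Consider the combinations of the list with coefficients in $\{-1,0,1\}$. They range from $-\sigma$ to $\sigma$, and consecutive ones differ by at most $N$. Indeed this is true at the start, and it is preserved because $d\le\sigma$. Let $E_r$ be the set of these combinations for the final list. For $r=g$ we also add to them all the multiples of $q$. Since at the end $\sigma\ge3\Lambda t$, property $ii)$ holds.

We claim that $d\ge\sigma/(3\Lambda)$ at every step. If $\sigma\ge t$, this holds because $d=t$. If $\sigma<t$, the element $d'$ of $D$ following $d$ satisfies $\sigma<d'\le t$. There are no gaps between $N$ and $t$, so $d'\le\Lambda d$, which proves the claim. Thus $\sigma$ grows geometrically and the list has $O(1+\log(t_{r+1}/N_r))$ terms. As $t_{r+1}\le N_{r+1}$ for $r<g$, the product of the ratios $t_{r+1}/N_r$ is at most $q$. Hence the $g$ lists have $O(\log q)$ terms altogether. Each term is either $q$ or a signed sum of three spans, which gives $i)$.
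\end{proof}

\subsection*{Windows}
\begin{definition}[Windows]
A \emph{window} is a triple of indices $(a,\alpha,\beta)$ with $a\le\alpha\le\beta$ and $a\in H(\beta)$. Its \emph{active set} is
\[
A\coloneqq\big(H(\alpha)\cap[a,\alpha]\big)\cup[\alpha,\beta].
\]
A \emph{subwindow} is a window $(a',\alpha',\beta')$ with $a\le a'$, $\alpha\le\alpha'$ and $\beta'\le\beta$.

For $1\le r<g$, a window is \emph{of level $r$} if $\beta-\alpha=\Lambda t_{r+1}$ and $A$ meets at most $50$ of the $(r+1)$-classes. The only window of level $g$ is $(0,0,n)$.
\end{definition}

By \eqref{eq:scan} we have $H(j)\cap[a,j]\subset A$ for all $j\in[\alpha,\beta]$. In particular the active set of a subwindow is contained in $A$.

In the next four lemmas $(a,\alpha,\beta)$ is a window of level $r$ with active set $A$, and we write
\[
N\coloneqq N_r,\qquad t\coloneqq t_{r+1},\qquad\lambda\coloneqq\beta-\alpha,\qquad\text{so that}\quad\lambda\ge\Lambda t\ge\Lambda N.
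\]
By Lemma \ref{lem:corrections}, both for $r<g$ and for $r=g$,
\begin{equation}\label{eq:dense}
E_r\text{ meets every interval of $N$ integers contained in }[-3\lambda,3\lambda].
\end{equation}

\begin{lemma}[Short paths]\label{lem:short}
If $j\in[\alpha,\beta]$ and $a'\in H(j)\cap[a,j]$, there is a path from $a$ to $a'$ with at most $100$ edges and loss at most $\lambda$.
\end{lemma}
\begin{proof}
If $r=g$ we use at most one edge, whose loss is at most $n=\lambda$. If $r<g$, the $(r+1)$-classes divide $H(a')\cap[a,a']\subset A$ into at most $50$ groups of consecutive elements. We keep the first and the last element of each group. An edge inside a group has loss at most $t$, by \eqref{eq:nested}, and an edge between two groups has loss $1$. The total is at most $50t+50\le\lambda$.
\end{proof}

We say that a set of indices is \emph{sparse} if all its elements have span at least $N$, and the spans of any two distinct elements with nested blocks differ by at least $N$.

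\begin{lemma}[Few large blocks]\label{lem:count}
Every sparse subset of $A$ has at most $3\lambda/N$ elements. If $r=1$, at most $1.6\,\lambda/N$ elements of $A$ have positive span.
\end{lemma}
\begin{proof}
Let $F\subset A$ be sparse. If $r=1$, the set of all the elements of $A$ with positive span is sparse, by \eqref{eq:nested} and the minimality of $N_1$, and we take it as $F$.

Suppose that $r<g$ and consider first the $i\in F$ with $s(i)>t$. For these $s(i)\ge N_{r+1}>\lambda$, so $B(i)$ contains $\alpha$ or $\beta$. We can therefore divide them into at most $100$ groups, in each of which the blocks are nested and the spans differ by at most $t$. A group has at most $t/N+1\le2t/N$ elements, so there are at most $200\,t/N\le0.02\,\lambda/N$ such indices. The blocks of the other elements of $F$ lie in $J\coloneqq[\alpha-t,\beta+t]$, by \eqref{eq:hullblock}. If instead $r=g$, all the blocks lie in $J\coloneqq[0,n]$. In both cases $J$ has $|J|\le1.01\,\lambda$ elements, and it remains to count the elements of $F$ whose blocks lie in $J$.

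These blocks form a forest under inclusion. A block with at most one child in this forest contains at least $N$ indices which belong to none of its children. These sets of indices are pairwise disjoint, so there are at most $|J|/N$ such blocks. The blocks with at least two children are at most as many as those with none. This gives the bound $2|J|/N$ and proves the first statement.

For $r=1$ we use the forest of all the blocks contained in $J$. The children of $B(i)$ partition $B(i)\setminus\{i\}$, so their number equals $s(i)$ minus the sum of their spans. Suppose that $s(i)>0$ and that at most two children have positive span. Then the number of children is a positive element of $D$, so it is at least $N$. Hence there are at most $|J|/N$ such indices $i$. Among the blocks of positive span, those having at least three children of positive span are at most half as many as those having none. Altogether we get at most $1.5\,|J|/N$ blocks of positive span in $J$, and $1.5\cdot1.01+0.02<1.6$.
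\end{proof}

The next lemma is the step that crosses a gap.

\begin{lemma}[A gap implies a regular subwindow]\label{lem:descent}
There is a subwindow $(a',\alpha',\alpha'+2N)$ whose active set meets at most $50$ of the $r$-classes.
\end{lemma}
\begin{proof}
In this proof class means $r$-class. Let $m\coloneqq\lfloor\lambda/(2N)\rfloor$, so that $\lambda/N\le3m$, and set $\alpha_\nu\coloneqq\alpha+2N\nu$ for $0\le\nu\le m$. For $\nu\ge1$ let $a_\nu$ be the largest element of $H(\alpha_\nu)$ not exceeding $\alpha_{\nu-1}$. Then $(a_\nu,\alpha_{\nu-1},\alpha_\nu)$ is a subwindow. Denote by $u_\nu$, $d_\nu$ and $\varphi_\nu$ the numbers of classes meeting respectively
\[
I_\nu\coloneqq[\alpha_{\nu-1}+1,\alpha_\nu],\qquad H(\alpha_{\nu-1})\cap[a_\nu,\alpha_{\nu-1}],\qquad H(\alpha_\nu)\cap[a,\alpha_\nu],
\]
the last number being defined also for $\nu=0$. The active set of the $\nu$-th subwindow meets at most $u_\nu+d_\nu$ classes. So it is enough to show that the average of $u_\nu+d_\nu$ is at most $50$.

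All the classes, except the one containing the indices of span zero, consist of indices of span at least $N$. In every $I_\nu$ choose one index from each of these classes that meets $I_\nu$. The indices chosen for even $\nu$ form a sparse set. Indeed two of them in the same $I_\nu$ belong to different classes, while two of them in different intervals are more than $2N$ apart and we can use \eqref{eq:nested}. The same holds for odd $\nu$. By Lemma \ref{lem:count},
\[
\sum_{\nu=1}^mu_\nu\le m+\frac{6\lambda}N\le19m,\qquad\text{and similarly}\qquad\varphi_0\le1+\frac{3\lambda}N\le10m.
\]
Since each class meets $H(\alpha_{\nu-1})$ in consecutive elements, the set $H(\alpha_{\nu-1})\cap[a,a_\nu]$ meets exactly $\varphi_{\nu-1}-d_\nu+1$ classes. The other elements of $H(\alpha_\nu)\cap[a,\alpha_\nu]$ lie in $I_\nu$, hence
\[
\varphi_\nu\le\varphi_{\nu-1}-d_\nu+1+u_\nu.
\]
Summing over $\nu$ we obtain $\sum_\nu d_\nu\le10m+m+19m$. Thus the average of $u_\nu+d_\nu$ is at most $49$.
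\end{proof}

At the lowest gap there are no smaller corrections left, and we must hit the value exactly. This is the only place where $\eta$ is used.

\begin{lemma}[The last step]\label{lem:last}
Suppose that $r=1$ and let $y\in[\alpha,\beta]$. Then $y-a=w(\gamma)+\eta+e$, where $\gamma$ is a path starting at $a$ with at most $112$ edges, $\eta\in\{0,1\}$ and $e\in E_1$.
\end{lemma}
\begin{proof}
We distinguish two cases.

\medskip
\noindent\textbf{Case 1}: $N\le2$. Let $\gamma$ be the path from $a$ to $y$ given by Lemma \ref{lem:short}. By \eqref{eq:dense} there is $e\in E_1$ such that $\eta\coloneqq\delta(\gamma)-e$ belongs to $\{0,1\}$. As $y-a=w(\gamma)+\delta(\gamma)$, we are done.

\medskip
\noindent\textbf{Case 2}: $N\ge3$. Call an index a \emph{leaf} if its span is zero, and \emph{inner} otherwise. By Lemma \ref{lem:count} the set $A$ has at most $1.6\,\lambda/N$ inner indices, so $[\alpha,\beta-1]$ contains at least $(N-1.6)\lambda/N$ leaves. Hence there are $\alpha=\alpha_0<\dots<\alpha_m\le\beta$, with
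\[
m\ge\frac\lambda N-1\ge0.99\,\frac\lambda N,
\]
such that each interval $[\alpha_{\nu-1},\alpha_\nu-1]$ contains exactly $N-2$ leaves.

Each index is deleted at most once in the process \eqref{eq:scan}, and those deleted between $H(\alpha)$ and $H(\beta)$ belong to $A$. So for at most $0.8\,\lambda/N$ values of $\nu$ two or more inner indices are deleted in the steps leading from $H(\alpha_{\nu-1})$ to $H(\alpha_\nu)$. Also, for at most $0.16\,\lambda/N$ values of $\nu$ the interval $[\alpha_{\nu-1}+1,\alpha_\nu]$ contains more than $10$ inner indices. Since $0.8+0.16<0.99$, we can fix a value of $\nu$ for which neither happens.

Let $a'$ be the largest element of $H(\alpha_\nu)$ not exceeding $\alpha_{\nu-1}$. For $j\in[\alpha_{\nu-1},\alpha_\nu]$ let $h(j)$ be the number of elements of $H(j)$ larger than $a'$. These elements include at most one inner index not exceeding $\alpha_{\nu-1}$, since all such indices are going to be deleted. They also include at most $10$ further inner indices and at most one leaf, namely $j$. Thus $h(j)\le12$.

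Let $\gamma'$ be the path from $a$ to $a'$ given by Lemma \ref{lem:short}, and let $\gamma_j$ be $\gamma'$ followed by all the elements of $H(j)$ larger than $a'$. Then $\gamma_j$ has at most $112$ edges and
\[
w(\gamma_j)=j-a-\delta(\gamma')-h(j).
\]
Therefore $w(\gamma_{j+1})-w(\gamma_j)$ is the number of indices deleted in passing from $H(j)$ to $H(j+1)$. This number is at most $2$, because at most one inner index and one leaf are deleted. It is at least $1$ if $j$ is a leaf, by \eqref{eq:hullblock}. So, as $j$ goes from $\alpha_{\nu-1}$ to $\alpha_\nu$, the weight increases by at least $N-2$, in steps of size at most $2$. Writing $w_0$ for its initial value, we conclude that the numbers $w(\gamma_j)+\eta$, with $\eta\in\{0,1\}$, cover the interval $[w_0,w_0+N-1]$.

Finally $|y-a-w_0|\le2\lambda+12$. Hence by \eqref{eq:dense} there is $e\in E_1$ with $y-a-e\in[w_0,w_0+N-1]$, which gives the statement.
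\end{proof}

It only remains to go through the gaps one after the other.

\begin{proof}[Proof of Lemma \ref{lem:tech}]
We prove by induction on $r\in\{1,\dots,g\}$ that
\begin{equation}\label{eq:induction}
\parbox{13.5cm}{for every window $(a,\alpha,\beta)$ of level $r$ and every $y\in[\alpha,\beta]$ we can write $y-a=w(\gamma)+\eta+e_1+\dots+e_r$, where $\gamma$ is a path starting at $a$ with at most $100r+12$ edges, $\eta\in\{0,1\}$ and $e_\nu\in E_\nu$.}
\end{equation}
The case $r=1$ is Lemma \ref{lem:last}. Let $r\ge2$ and take the subwindow $(a',\alpha',\alpha'+2N_r)$ given by Lemma \ref{lem:descent}. Let $\gamma'$ be the path from $a$ to $a'$ given by Lemma \ref{lem:short}. Since $|y+\delta(\gamma')-\alpha'|\le2(\beta-\alpha)$, by \eqref{eq:dense} there is $e_r\in E_r$ such that
\[
y'\coloneqq y+\delta(\gamma')-e_r\in[\alpha',\alpha'+N_r-1].
\]
Recall that $\Lambda t_r<N_r$. Hence $(a',y',y'+\Lambda t_r)$ is a subwindow of $(a',\alpha',\alpha'+2N_r)$, and its active set meets at most $50$ of the $r$-classes. In other words it is a window of level $r-1$. Moreover
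\[
y-a=w(\gamma')+e_r+(y'-a').
\]
We apply the inductive hypothesis to $y'-a'$ and append the resulting path to $\gamma'$. This proves \eqref{eq:induction}.

Now take $r=g$ and the window $(0,0,n)$. Since $n\ge q$, the numbers $y\in[0,n]$ cover all the residues. By \eqref{eq:induction} and Lemma \ref{lem:corrections}$\,i)$, every integer is therefore congruent to $w(\gamma)+\eta$ plus a combination, with coefficients in $\{-1,0,1\}$, of the spans of a fixed list of $O(\log q)$ indices. Here $\gamma$ is a chain with at most $100g+12=O(\log q)$ edges. Adding the sum of the listed spans only permutes the residues, so the same holds with coefficients in $\{0,1,2\}$. Listing every index twice we get coefficients in $\{0,1\}$. For a suitable absolute constant $C_0$, both the length of the list and the number of edges are at most $L$. We complete the list to length $L$ with copies of the index $n$, whose span is zero, and obtain \eqref{eq:repr}.
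\end{proof}

\end{document}
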